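\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert #1\Vert_2}

\begin{document}

\title{A short proof of posterior contraction\\ for Dirichlet--Laplace priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Continuous shrinkage priors are a standard tool for sparse estimation, and the Dirichlet--Laplace prior was among the first to come with a posterior contraction theorem. Bhattacharya, Pati, Pillai and Dunson proved that theorem using Bessel function estimates, a bound on the posterior dimension, covering numbers and tests. In this article, we replace all of these by two one-dimensional inequalities and Markov's inequality. The argument needs no bound on the signal size and no lower bound on the number $q_n$ of signals, and it gives the exact worst-case squared radius $2q_n\log(1/a_n)$, where $a_n$ is the Dirichlet parameter. It also shows that the original statement needs a correction. For the original choices of $a_n$, the stated rate $q_n\log(n/q_n)$ holds if $q_n\le n^{1-\epsilon}$ for some $\epsilon>0$, and is false otherwise. The choice $a_n=q_n/n$ attains that rate, with the sharp constant, for every $q_n=o(n)$.

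\section{Introduction}

When most of a large number of parameters are thought to be negligible, a Bayesian analysis has to build that belief into the prior. Mixtures with an atom at zero do so directly, and their frequentist behavior is well understood \cite{JS04,CV12}. Continuous shrinkage priors are often easier to compute with. A basic test of such a prior is whether the whole posterior gathers around a sparse truth at the minimax rate.

Bhattacharya, Pati, Pillai and Dunson \cite{BPPD} introduced the Dirichlet--Laplace (DL) prior and studied this question in the normal means model. Their proof adapts the method of \cite{CV12} to a prior without exact zeros. It bounds the prior density through a Bessel function, shows that few coordinates are appreciably nonzero under the posterior, covers the approximately sparse vectors by balls, and sums testing bounds over the balls. A lower bound on the prior mass near the truth forces a restriction on the signal size, which is noted in \cite{PSS16,Song20}. The later corrigendum \cite{Gruber25} concerns only the sampler.

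A second line of work treats the zero and nonzero coordinates separately, through bounds on posterior means and variances. It was developed for the horseshoe in \cite{PKV14} and for larger families of normal scale mixtures in \cite{GC17,PSS16}, and it gives the minimax radius up to an arbitrarily slowly diverging factor. The DL prior is not among the examples verified in \cite{PSS16}. Song \cite{Song20} used tests to obtain a fixed, nearly sharp constant for priors with polynomial tails. As reported in \cite{Han26}, Qin and Ghosh \cite{QG24} obtained exact asymptotic minimaxity of point estimators for a DL construction; we have not compared their argument with ours.

Our goal is a proof of the theorem of \cite{BPPD} that can be checked in a few minutes. We keep the separation of coordinates from \cite{PKV14,PSS16}, but do not analyze a posterior mean or a shrinkage weight. At a zero coordinate, symmetry bounds the posterior risk by twice the prior variance. At a nonzero coordinate, we bound an exponential moment of the posterior about the \emph{observation}, uniformly in that observation. The first inequality also gives a matching lower bound. This shows that the theorem, as printed, is false when the number of signals is $n^{1-o(1)}$. We prove it in every case in which it is true and disprove it in the others.

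\section{Shrinkage priors for sparse normal means}

\subsection{The normal means problem}

The data $y=(y_1,\ldots,y_n)$ follow the model
\begin{equation}\label{eq:model}
y_j=\theta_j+\epsilon_j,\qquad \epsilon_1,\ldots,\epsilon_n\ \text{independent}\ \mathrm N(0,1).
\end{equation}
The true mean $\theta_0$ lies in the set $l_0[q_n;n]$ of vectors with at most $q_n$ nonzero entries, where $1\le q_n\le n$. Put $s_n^2=q_n\log(n/q_n)$. For $q_n=o(n)$, the minimax risk under squared error loss is $2s_n^2\{1+o(1)\}$ \cite{DJHS92}; we use this fact only as a benchmark. We write $E_{\theta_0}$ for expectation over the data, $\bbP$ and $\bbE$ for the prior, and $\bbP(\cdot\mid y)$ and $\bbE(\cdot\mid y)$ for the posterior. The property of interest is that, for a fixed $M>0$,
\begin{equation}\label{eq:goal}
\lim_{n\to\infty}E_{\theta_0}\bbP(\norm{\theta-\theta_0}<Ms_n\mid y)=1.
\end{equation}

\subsection{Dirichlet--Laplace priors}

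Let $\mathrm{DE}(\psi)$ be the law with density $(2\psi)^{-1}e^{-|x|/\psi}$, and parametrize gamma laws by shape and rate. Under the prior $\mathrm{DL}_a$ of \cite{BPPD},
\[
\theta_j\mid\phi,\tau\sim\mathrm{DE}(\phi_j\tau),\qquad \phi\sim\mathrm{Dir}(a,\ldots,a),\qquad \tau\sim\mathrm{gamma}(na,1/2),
\]
with $\phi,\tau$ independent and the $\theta_j$ conditionally independent. Set $\psi_j=\phi_j\tau$. The density of $(\phi_1,\ldots,\phi_{n-1},\tau)$ is proportional to $\tau^{n-1}\prod_j\psi_j^{a-1}e^{-\psi_j/2}$, and $\tau^{n-1}$ is the Jacobian of the map to $(\psi_1,\ldots,\psi_n)$. This gives the standard representation, also used in \cite{BPPD}:
\begin{equation}\label{eq:product}
\theta_j\mid\psi_j\sim\mathrm{DE}(\psi_j),\qquad \psi_j\sim\mathrm{gamma}(a,1/2),\qquad\text{independently over } j.
\end{equation}
Hence the $\theta_j$ are independent under the posterior, and the posterior of $\theta_j$ depends only on $y_j$.

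The gamma law enters our argument through two estimates. For $0<a\le1/10$,
\begin{align}
\bbE\theta_1^2&=2\,\bbE\psi_1^2=8a(1+a)\le 9a,\label{eq:var}\\
\bbP(2\le\psi_1\le3)&=\frac{a}{\Gamma(1+a)}\int_1^{3/2}x^{a-1}e^{-x}\,dx\ge\frac{a\,e^{-3/2}}{3}\ge\frac a{14},\label{eq:mass}
\end{align}
where we used that $\Gamma\le1$ on $[1,2]$.

\section{Concentration properties of the posterior}

The following theorem determines the worst-case radius of contraction.

\begin{theorem}\label{thm:main}
In model \eqref{eq:model}, let $\theta\sim\mathrm{DL}_{a_n}$ and put $r_n^2=q_n\log(1/a_n)$. Suppose that $a_n\to0$ and $na_n=o(r_n^2)$.
\begin{enumerate}
\item[(i)] For every $M>\sqrt2$,
\[
\sup_{\theta_0\in l_0[q_n;n]}E_{\theta_0}\bbP(\norm{\theta-\theta_0}\ge Mr_n\mid y)\to0.
\]
\item[(ii)] For every $0<M<\sqrt2$, there is a sequence $\theta_0\in l_0[q_n;n]$ with $\norm{\theta_0}^2\le2r_n^2$ such that
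\[
E_{\theta_0}\bbP(\norm{\theta-\theta_0}<Mr_n\mid y)\to0.
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:proof}. We first compare the result with Theorem 3.1 of \cite{BPPD}, as stated in the January 2014 version. That theorem asserts \eqref{eq:goal} whenever $q_n=o(n)$ and $\norm{\theta_0}^2\le q_n\log^4n$, for $a_n=n^{-(1+\beta)}$ with small $\beta>0$, and also for $a_n=1/n$ provided $q_n\gtrsim\log n$. Its proof works with the squared radius $q_n\log n$, which is not always of order $s_n^2$.

\begin{corollary}\label{cor:original}
Let $q_n=o(n)$. In (a)--(c), let $a_n=n^{-(1+\beta)}$ for any fixed $\beta\ge0$, so that $a_n=1/n$ is included.
\begin{enumerate}
\item[(a)] For every $M^2>2(1+\beta)$, \eqref{eq:goal} holds uniformly over $l_0[q_n;n]$ with $(q_n\log n)^{1/2}$ in place of $s_n$.
\item[(b)] If $q_n\le n^{1-\epsilon}$ for some $\epsilon>0$ and all large $n$, then \eqref{eq:goal} holds uniformly over $l_0[q_n;n]$ for every $M^2>2(1+\beta)/\epsilon$.
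\item[(c)] If there is no such $\epsilon$, then \eqref{eq:goal} fails for every $M$, along a sequence $\theta_0\in l_0[q_n;n]$ with $\norm{\theta_0}^2\le q_n\log^4n$ for all large $n$.
\item[(d)] If instead $a_n=q_n/n$, then \eqref{eq:goal} holds uniformly over $l_0[q_n;n]$ for every $M>\sqrt2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a)--(c), $na_n\le1$ and $r_n^2=(1+\beta)q_n\log n$, so Theorem \ref{thm:main} applies. Part (i) gives (a). It also gives (b), since there $r_n^2\le(1+\beta)s_n^2/\epsilon$. In (c), $s_n/r_n\to0$ along a subsequence. Take the vectors supplied by part (ii) for the radius $r_n$. They satisfy $\norm{\theta_0}^2\le2(1+\beta)q_n\log n$, and for each fixed $M$ we eventually have $Ms_n\le r_n$ along the subsequence. In (d), $a_n\to0$, $r_n=s_n$ and $na_n=q_n=o(r_n^2)$, so part (i) applies.
\end{proof}

Part (a) is the rate that the argument of \cite{BPPD} addresses, and part (b) is their stated conclusion wherever it is valid. Neither part needs a bound on $\norm{\theta_0}$ or the condition $q_n\gtrsim\log n$. Part (c) shows that no proof can cover the remaining cases. For example, if $q_n=\lfloor n/\log n\rfloor$, the squared posterior error can be at least $q_n\log n$, while $s_n^2\sim q_n\log\log n$. Part (d) recovers the minimax rate over the whole range, at the price of knowing $q_n$.

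\subsection{Auxiliary results}

Two lemmas describe the posterior of a single coordinate under \eqref{eq:product}. Both are proved in the Appendix. The first concerns a zero mean.

\begin{lemma}\label{lem:zero}
Let $0<a\le1/10$, and let $E_0$ denote expectation over $y_1\sim\mathrm N(0,1)$. Then
\[
E_0\,\bbE(\theta_1^2\mid y_1)\le18a.
\]
\end{lemma}

The proof uses the symmetry of the prior to bound the marginal likelihood from below, a device familiar from \cite{CSV15}. The second lemma does not involve the true mean at all, which is why the signal size plays no role in Theorem \ref{thm:main}(i).

\begin{lemma}\label{lem:signal}
For each $0<\lambda<1/2$ there is a constant $C_\lambda$ such that, for all $0<a\le1/10$ and all $y_1\in\mathbb R$,
\[
\bbE\{e^{\lambda(\theta_1-y_1)^2}\mid y_1\}\le C_\lambda/a.
\]
\end{lemma}

The idea is to regard the scales $\psi_1<1$ as a spike and the scales $\psi_1\ge1$ as a slab. The slab has mass of order $a$ and a Lipschitz log-density. This Lipschitz property is the slab condition of \cite{JS04}, and a spike and a slab that are both Laplace appear in \cite{Rockova18}. Coordinatewise exponential moments of a posterior have been used before, for instance in \cite{Castillo14}.

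\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $n$ large enough that $a_n\le1/10$. Let $Q$ be the joint law of $(y,\theta)$ when $y\sim\mathrm N_n(\theta_0,\mathrm I_n)$ and $\theta$ is then drawn from the posterior, so that $Q(\cdot)=E_{\theta_0}\bbP(\cdot\mid y)$.

\medskip\noindent\textbf{Part (i).}
Fix $K$ and $\lambda$ with $\sqrt2<K<M$ and $K^{-2}<\lambda<1/2$. Let $S$ be a set of $q_n$ indices containing the support of $\theta_0$, and write $\theta_S=(\theta_j:j\in S)$. By the triangle inequality,
\[
\norm{\theta-\theta_0}\le\norm{\theta_S-y_S}+R,\qquad R^2=\norm{y_S-\theta_{0S}}^2+\norm{\theta_{S^c}}^2.
\]
Posterior independence and Lemma \ref{lem:signal} give $\bbE(e^{\lambda\norm{\theta_S-y_S}^2}\mid y)\le(C_\lambda/a_n)^{q_n}$ for every $y$. Lemma \ref{lem:zero} gives $E_QR^2\le q_n+18na_n$. Apply Markov's inequality to each, noting that $e^{-r_n^2}=a_n^{q_n}$:
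\begin{align*}
Q(\norm{\theta-\theta_0}\ge Mr_n)&\le Q(\norm{\theta_S-y_S}\ge Kr_n)+Q\{R\ge(M-K)r_n\}\\
&\le\big(C_\lambda\,a_n^{\lambda K^2-1}\big)^{q_n}+\frac{q_n+18na_n}{(M-K)^2r_n^2}.
\end{align*}
The bound does not depend on $\theta_0$. It tends to zero because $a_n\to0$, $\lambda K^2>1$, $q_n\ge1$ and $q_n+na_n=o(r_n^2)$. \qed

\medskip\noindent\textbf{Part (ii).}
This part is needed only for sharpness and for Corollary \ref{cor:original}(c). As in the classical minimax calculation \cite{DJHS92}, we place the signals just below the detection threshold. Fix $b\in(M,\sqrt2)$ and $\eta\in(0,1)$ with $(1-\eta)b^2>M^2$. Let $t=b\{\log(1/a_n)\}^{1/2}$, and set $\theta_{0j}=t$ for $j\le q_n$ and $\theta_{0j}=0$ otherwise. Then $\norm{\theta_0}^2=b^2r_n^2\le2r_n^2$.

On $\{y_1\le t+\sqrt t\}$, the likelihood ratio $e^{ty_1-t^2/2}$ of $\mathrm N(t,1)$ to $\mathrm N(0,1)$ is at most $e^{t^2/2+t^{3/2}}$. Also $E_0\bbP(|\theta_1|>1\mid y_1)\le18a_n$ by Lemma \ref{lem:zero}. With $\Phi$ the standard normal distribution function, it follows that
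\[
p_n:=Q(|\theta_1|>1)\le1-\Phi(\sqrt t)+18a_ne^{t^2/2+t^{3/2}}=o(1)+18a_n^{1-b^2/2+o(1)}\to0.
\]
The number $N$ of indices $j\le q_n$ with $|\theta_j|>1$ has mean $q_np_n$, so $Q(N>\eta q_n)\le p_n/\eta\to0$. On the complementary event, for all large $n$,
\[
\norm{\theta-\theta_0}^2\ge(1-\eta)q_n(t-1)^2\ge M^2r_n^2.
\]
This proves part (ii). \qed

\appendix
\section*{Appendix}

Here $\theta$, $\psi$ and $y$ are scalars, standing for $\theta_1$, $\psi_1$ and $y_1$. An expectation $\bbE$ without conditioning is over the prior, with $y$ held fixed.

\subsection*{Proof of Lemma \ref{lem:zero}}

Let $f$ be the standard normal density and $m(y)=\bbE f(y-\theta)$. The symmetry of the prior and \eqref{eq:var} give
\[
\frac{m(y)}{f(y)}=\bbE\{e^{-\theta^2/2}\cosh(y\theta)\}\ge1-\frac{\bbE\theta^2}{2}\ge\frac12.
\]
Therefore, by Bayes' formula and Tonelli's theorem,
\[
E_0\,\bbE(\theta^2\mid y)=\int\frac{f(y)}{m(y)}\,\bbE\{\theta^2f(y-\theta)\}\,dy\le2\,\bbE\theta^2\le18a.
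\]

\subsection*{Proof of Lemma \ref{lem:signal}}

Put $c=1/2-\lambda>0$. By Bayes' formula,
\begin{equation}\label{eq:ratio}
\bbE\{e^{\lambda(\theta-y)^2}\mid y\}=\frac{\bbE\,e^{-c(\theta-y)^2}}{\bbE\,e^{-(\theta-y)^2/2}}.
\end{equation}
Let $h(x)=\bbE\{(2\psi)^{-1}e^{-|x|/\psi}\,1_{\psi\ge1}\}$ be the part of the prior density that comes from $\psi\ge1$. For all real $u$ and $y$,
\begin{equation}\label{eq:h}
e^{-|u|}h(y)\le h(y+u)\le e^{|u|}h(y),\qquad h(y)\ge\frac a{84}\,e^{-|y|/2}.
\end{equation}
The first pair of inequalities holds for each Laplace density with $\psi\ge1$, and hence for $h$. The last follows from \eqref{eq:mass} on keeping only $2\le\psi\le3$.

By \eqref{eq:h}, the denominator of \eqref{eq:ratio} is at least $h(y)\int e^{-u^2/2-|u|}du$, and the event $\psi\ge1$ contributes at most $h(y)\int e^{-cu^2+|u|}du$ to the numerator. For $\psi<1$, use $-cu^2\le1/(16c)-|u|/2$ with $u=\theta-y$ and $|u|\ge|y|-|\theta|$. Since $\bbE(e^{|\theta|/2}\mid\psi)=(1-\psi/2)^{-1}\le2$ on this event,
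\[
\bbE\{e^{-c(\theta-y)^2}1_{\psi<1}\}\le2e^{1/(16c)}e^{-|y|/2}\le168\,e^{1/(16c)}\,\frac{h(y)}{a}.
\]
The factor $h(y)$ cancels in \eqref{eq:ratio}. As $a\le1$, the lemma holds with
\[
C_\lambda=\frac{168\,e^{1/(16c)}+\int e^{-cu^2+|u|}\,du}{\int e^{-u^2/2-|u|}\,du}.
\]

\begin{thebibliography}{99}\small

\bibitem{BPPD} A. Bhattacharya, D. Pati, N. S. Pillai and D. B. Dunson. Dirichlet--Laplace priors for optimal shrinkage. arXiv:1401.5398, 2014; \emph{J. Amer. Statist. Assoc.}, 110:1479--1490, 2015.

\bibitem{Castillo14} I. Castillo. On Bayesian supremum norm contraction rates. \emph{Ann. Statist.}, 42:2058--2091, 2014.

\bibitem{CSV15} I. Castillo, J. Schmidt-Hieber and A. van der Vaart. Bayesian linear regression with sparse priors. \emph{Ann. Statist.}, 43:1986--2018, 2015.

\bibitem{CV12} I. Castillo and A. van der Vaart. Needles and straw in a haystack: posterior concentration for possibly sparse sequences. \emph{Ann. Statist.}, 40:2069--2101, 2012.

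\bibitem{DJHS92} D. L. Donoho, I. M. Johnstone, J. C. Hoch and A. S. Stern. Maximum entropy and the nearly black object. \emph{J. Roy. Statist. Soc. B}, 54:41--81, 1992.

\bibitem{GC17} P. Ghosh and A. Chakrabarti. Asymptotic optimality of one-group shrinkage priors in sparse high-dimensional problems. \emph{Bayesian Anal.}, 12:1133--1161, 2017.

\bibitem{Gruber25} L. Gruber, G. Kastner, A. Bhattacharya, D. Pati, N. Pillai and D. Dunson. Correction to ``Dirichlet--Laplace priors for optimal shrinkage''. \emph{J. Amer. Statist. Assoc.}, 2025. doi:10.1080/01621459.2025.2540256.

\bibitem{Han26} D. Han. Higher-order risk comparisons of oracle-calibrated global--local priors. arXiv:2610.24352, 2026.

\bibitem{JS04} I. M. Johnstone and B. W. Silverman. Needles and straw in haystacks: empirical Bayes estimates of possibly sparse sequences. \emph{Ann. Statist.}, 32:1594--1649, 2004.

\bibitem{QG24} Z. Qin and M. Ghosh. Global-local shrinkage priors for asymptotic point and interval estimation of normal means under sparsity. \emph{Sankhya A}, 86:93--137, 2024.

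\bibitem{Rockova18} V. Ro\v{c}kov\'a. Bayesian estimation of sparse signals with a continuous spike-and-slab prior. \emph{Ann. Statist.}, 46:401--437, 2018.

\bibitem{Song20} Q. Song. Bayesian shrinkage towards sharp minimaxity. arXiv:2004.05307, 2020.

\bibitem{PKV14} S. L. van der Pas, B. J. K. Kleijn and A. W. van der Vaart. The horseshoe estimator: posterior concentration around nearly black vectors. \emph{Electron. J. Statist.}, 8:2585--2618, 2014.

\bibitem{PSS16} S. L. van der Pas, J.-B. Salomond and J. Schmidt-Hieber. Conditions for posterior contraction in the sparse normal means problem. \emph{Electron. J. Statist.}, 10:976--1000, 2016.

\end{thebibliography}

\end{document}
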